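# A short proof of Spirito's conductor reduction for star operations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T$ be an overring of an integral domain $D$ with nonzero conductor $\mathfrak c$. Spirito proved that, if $T$ is a principal ideal domain, the fractional star operations on $D$ correspond to the multiplicative operations on $D\subseteq T$ and to those on $D/\mathfrak c\subseteq T/\mathfrak c$. We give a one-page proof from the definitions. All three kinds of operation are characterized by one identity between colon modules, and this identity is preserved by rescaling and by reduction modulo $\mathfrak c$. The method also shows that the restriction map in Spirito's theorem is an isomorphism exactly when $T$ is a Dedekind domain.

## 1. Statement and previous work

Rings are commutative with identity. Let $A\subseteq B$ be a ring extension. For $A$-submodules $I,J$ of $B$ and $b\in B$, put
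$$(J:_BI)=\{x\in B: xI\subseteq J\},\qquad (J:_Bb)=\{x\in B: xb\in J\}.$$

Let $\mathcal G$ be a family of $A$-submodules of $B$. A *closure operation* on $\mathcal G$ is an extensive, monotone and idempotent map $\star:\mathcal G\to\mathcal G$. Following [4], it is *multiplicative* if
$$(J:_Bb)^\star\subseteq (J^\star:_Bb)\quad\text{whenever } b\in B \text{ and } J,\ (J:_Bb)\in\mathcal G. \tag{M}$$
These operations form a poset $\operatorname{Mult}(A,B,\mathcal G)$ under pointwise inclusion. We write
$$\mathcal F_0(A,B)=\{I\subseteq B \text{ an $A$-submodule}: IB=B\},\qquad \operatorname{Mult}_0(A,B)=\operatorname{Mult}(A,B,\mathcal F_0(A,B)).$$

Throughout, $D$ is an integral domain with quotient field $K$, and $T$ is a ring with $D\subseteq T\subseteq K$. The conductor $\mathfrak c=(D:_KT)$ is an ideal of $T$ contained in $D$. We abbreviate $\mathcal F_0=\mathcal F_0(D,T)$ and set
$$\mathcal F_p=\{aI: a\in K^\times,\ I\in\mathcal F_0\},\qquad \Delta(T)=\{\star\in\operatorname{Mult}(D,K,\mathcal F_p):T^\star=T\}.$$
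Thus $\mathcal F_p$ consists of the $D$-submodules $L$ of $K$ such that $LT=aT$ for some $a\in K^\times$.

Let $\mathcal F(D)$ be the set of nonzero fractional ideals of $D$. A *fractional star operation* is a closure operation on $\mathcal F(D)$ satisfying
$$(aL)^\star=aL^\star\qquad(a\in K^\times). \tag{H}$$
It is a *star operation* if also $D^\star=D$. The corresponding posets are $\operatorname{FStar}(D)$ and $\operatorname{Star}(D)$.

**Theorem 1 (Spirito).**

**(a)** *Restriction to $\mathcal F_0$ is an order isomorphism $\Delta(T)\to\operatorname{Mult}_0(D,T)$.*

**(b)** *The map $I\mapsto I/\mathfrak c$ induces an order isomorphism $\operatorname{Mult}_0(D,T)\to\operatorname{Mult}_0(D/\mathfrak c,T/\mathfrak c)$.*

**(c)** *If $T$ is a principal ideal domain and $\mathfrak c\ne0$, then $\operatorname{FStar}(D)=\Delta(T)$. Consequently*
$$\operatorname{FStar}(D)\;\cong\;\operatorname{Mult}_0(D,T)\;\cong\;\operatorname{Mult}_0(D/\mathfrak c,T/\mathfrak c),$$
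*and $\operatorname{Star}(D)$ corresponds to the operations that fix $D/\mathfrak c$.*

Part (a) is [4, Theorem 6.1]. Part (c) is the main result of that paper, [4, Theorem 6.4 and Corollary 6.5]. It applies when $D$ is a one-dimensional local Noetherian domain with finite normalization $T$. In that case it reduces star operations on $D$ to operations on a finite extension of Artinian rings. This is the basis of the counting results in [5].

### The known proof

The only earlier proof I know is the one in [4], which has three stages.

1. Operations are pulled back and pushed forward along homomorphisms of extensions. The axioms are verified for both constructions, and both composites are computed [4, Propositions 5.3 and 5.4, Corollary 5.5].
2. An operation on $\mathcal F_0$ is extended by $aI\mapsto aI^\star$. The extension is shown in turn to be well defined, extensive, homogeneous, idempotent and monotone [4, Theorem 6.1].
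3. Two further lemmas show that members of $\mathcal F_0$ contain $\mathfrak c$, and that $T$ is the largest overring of $D$ that is a fractional ideal [4, Lemmas 6.2 and 6.3].

### What is new

We use Spirito's maps, but replace the axiom-by-axiom verifications by the single identity
$$(J^\star:_BI)=(J^\star:_BI^\star)\qquad\text{for all } I,J\in\mathcal G. \tag{R}$$
This identity is classical for star operations, and Elliott [1, Theorem 1.1] showed that it characterizes semistar operations. Our observation is that it also characterizes multiplicative operations on $\mathcal F_0(A,B)$, although this family need not be closed under colons or under multiplication by nonzero elements of $B$.

The extension step then becomes one line, with no well-definedness or monotonicity to check. The quotient step needs no theory of pullbacks and pushforwards. The equality $T^\star=T$ follows from the case $I=J=T$ of (R), so the lemma on overrings is not needed either.

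Section 2 contains the whole proof of Theorem 1 and uses no cited results. Section 3 is a supplement that determines exactly which overrings can replace the principal ideal domain in (c).

## 2. The proof

Suppose that $B$ is a field and $\mathcal G$ is stable under multiplication by $B^\times$. Then (M) is trivial for $b=0$, and otherwise says that $(aJ)^\star\subseteq aJ^\star$ for all $a\in B^\times$. Replacing $(a,J)$ by $(a^{-1},aJ)$ gives the reverse inclusion. So for such families (M) is the same as (H). In particular, $\operatorname{FStar}(D)=\operatorname{Mult}(D,K,\mathcal F(D))$.

**Lemma 2.** *Suppose that $\mathcal G=\mathcal F_0(A,B)$, or that $B$ is a field and $\mathcal G$ is stable under $B^\times$. An arbitrary map $\star:\mathcal G\to\mathcal G$ is a multiplicative operation if and only if it satisfies* (R).

*Proof.* Assume (R). Testing whether $1$ belongs to each side gives
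$$I\subseteq J^\star\iff I^\star\subseteq J^\star.$$
The cases $I=J$, $I\subseteq J$ and $I=J^\star$ show in turn that $\star$ is extensive, monotone and idempotent. If $I=(J:_Bb)$ lies in $\mathcal G$, then $b\in(J^\star:_BI)=(J^\star:_BI^\star)$, which is (M).

Conversely, let $\star$ be multiplicative. The inclusion $\supseteq$ in (R) holds because $I\subseteq I^\star$. Let $0\neq b\in(J^\star:_BI)$. Then $(J^\star:_Bb)\in\mathcal G$: in the first case because it contains $I$, and in the second because it equals $b^{-1}J^\star$. Hence
$$I^\star\subseteq(J^\star:_Bb)^\star\subseteq(J^\star:_Bb),$$
that is, $b\in(J^\star:_BI^\star)$. ∎

*Proof of Theorem 1.* By Lemma 2, every operation in the theorem is just a self-map of the relevant family satisfying (R).

**(a)** If $I,J\in\mathcal F_0$ and $x\in K$ satisfies $xI\subseteq J$, then $x\in xIT\subseteq JT=T$. Therefore
$$(bJ:_KaI)=a^{-1}b\,(J:_TI)\qquad(a,b\in K^\times,\ I,J\in\mathcal F_0). \tag{1}$$

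Let $\star\in\Delta(T)$. It maps $\mathcal F_0$ into itself, because $I\subseteq I^\star\subseteq T^\star=T$. Its restriction satisfies (R) by (1) with $a=b=1$.

Conversely, let $*\in\operatorname{Mult}_0(D,T)$. For each $L\in\mathcal F_p$ fix one expression $L=aI$ with $I\in\mathcal F_0$, taking $a=1$ when $L\in\mathcal F_0$. Put $L^\star=aI^*$. For the fixed expressions $L=aI$ and $M=bJ$, formula (1) gives
$$(M^\star:_KL)=a^{-1}b\,(J^*:_TI)=a^{-1}b\,(J^*:_TI^*)=(M^\star:_KL^\star).$$
So $\star$ is multiplicative and extends $*$. Since $T^\star=T^*=T$, restriction is surjective.

By (H), an inequality $\star_1\le\star_2$ between members of $\Delta(T)$ holds on $\mathcal F_p$ if and only if it holds on $\mathcal F_0$. Hence restriction is also injective, and is an order isomorphism.

**(b)** Every $I\in\mathcal F_0$ contains $\mathfrak c$, since $\mathfrak c=\mathfrak cT=\mathfrak cTI=\mathfrak cI\subseteq I$. For any $D$-module $I$ between $\mathfrak c$ and $T$ we have $(I/\mathfrak c)(T/\mathfrak c)=IT/\mathfrak c$. So $I\mapsto I/\mathfrak c$ is an order isomorphism $\mathcal F_0\to\mathcal F_0(D/\mathfrak c,T/\mathfrak c)$.

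For $I,J\in\mathcal F_0$, the module $(J:_TI)$ is the full preimage in $T$ of $(J/\mathfrak c:_{T/\mathfrak c}I/\mathfrak c)$. Thus a self-map of one family satisfies (R) if and only if the corresponding self-map of the other does.

**(c)** Let $L$ be a nonzero $D$-submodule of $K$ and let $d\in K^\times$. If $dL\subseteq D$ then $dLT\subseteq T$, and if $dLT\subseteq T$ then $\mathfrak cdL\subseteq D$. So $L$ is a fractional ideal of $D$ exactly when $LT$ is a fractional ideal of $T$. As $T$ is a principal ideal domain, this says that $\mathcal F(D)=\mathcal F_p$.

It remains to see that every $\star\in\operatorname{FStar}(D)$ fixes $T$. Put $N=T^\star$. By (R) we have $T\subseteq(N:_KT)=(N:_KN)$, so $N=NT=aT$ for some $a\in K^\times$. Then
$$N=(N:_KT)=(N:_KN)=T. \tag{2}$$
Thus $\operatorname{FStar}(D)=\Delta(T)$, and (a) and (b) give the isomorphisms. Since $D\in\mathcal F_0$, they match the operations fixing $D$ with those fixing $D/\mathfrak c$. ∎

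## 3. Supplement: the exact range of the reduction

The extension argument works equally well with invertible ideals of $D$ in place of scalars. This gives a sharp form of Theorem 1(c), which I have not seen stated before.

In this section, colons without a subscript are taken in $K$. A *Dedekind domain* is a domain in which every nonzero ideal is invertible; fields are included. We use one standard fact: if $\mathfrak c$ is a nonzero ideal of a Dedekind domain $T$, then every ideal class contains a nonzero ideal $Q\subseteq T$ with $Q+\mathfrak c=T$.

**Theorem 3.** *Suppose that $\mathfrak c\ne0$. The following are equivalent.*

1. *$T$ is a Dedekind domain.*
2. *Restriction to $\mathcal F_0$ defines an order isomorphism $\operatorname{FStar}(D)\to\operatorname{Mult}_0(D,T)$.*
3. *Every fractional star operation on $D$ maps $\mathcal F_0$ into itself and is determined by its restriction to $\mathcal F_0$.*

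*When these hold, $\operatorname{FStar}(D)\cong\operatorname{Mult}_0(D/\mathfrak c,T/\mathfrak c)$, and $\operatorname{Star}(D)$ corresponds to the operations that fix $D/\mathfrak c$.*

*Proof.* Since $\mathfrak c\neq0$, the family $\mathcal F(D)$ contains $\mathcal F_0$ and all nonzero fractional ideals of $T$. The implication 2 ⇒ 3 is immediate. The last assertion follows from condition 2 and Theorem 1(b).

**1 ⇒ 2.** We first write each $L\in\mathcal F(D)$ as $UI$, where $U$ is an invertible fractional ideal of $D$ and $I\in\mathcal F_0$. This is an explicit form of the classical lifting of ideals prime to the conductor; compare [3, Chapter I, §12].

After scaling $L$, we may assume that $Q=LT$ is an ideal of $T$ with $Q+\mathfrak c=T$. Choose a nonzero $q\in Q$ with $q\equiv1\pmod{\mathfrak c}$. Then $q\in D$ and $qD+\mathfrak c=D$, so $qD+\mathfrak c^2=D$. Put
$$U=qD+\mathfrak cQ,\qquad W=D+\mathfrak c\,(T:Q).$$
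Then
$$UW=qD+\mathfrak c\,q(T:Q)+\mathfrak cQ+\mathfrak c^2=D,$$
because the two middle terms lie in $\mathfrak c$. Also $Q=(qT+\mathfrak c)Q\subseteq UT\subseteq Q$. Hence $I=WL$ satisfies $IT=WQ=WUT=T$, and $L=UI$.

Now let $U,V$ be any invertible fractional ideals of $D$, and let $\star\in\operatorname{FStar}(D)$. The three facts used in the proof of Theorem 1(a) have the following counterparts.

- For $I,J\in\mathcal F_0$ we have $(VJ:UI)=U^{-1}V(J:_TI)$. Indeed, $xUI\subseteq VJ$ is equivalent to $xUV^{-1}\subseteq(J:I)$, and $(J:I)=(J:_TI)$ by (1).
- For $L\in\mathcal F(D)$ we have $(UL)^\star=UL^\star$. By (R), $U\subseteq((UL)^\star:L)=((UL)^\star:L^\star)$, so $UL^\star\subseteq(UL)^\star$. Replacing $(U,L)$ by $(U^{-1},UL)$ gives the reverse inclusion.
- We have $T^\star=T$. As before, (R) shows that $N=T^\star$ is a $T$-module. It is therefore an invertible fractional ideal of $T$, so $(N:N)=T$ and (2) holds.

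The proof of Theorem 1(a) now applies with $\mathcal F(D)$, $\operatorname{FStar}(D)$, $U$, $V$ in place of $\mathcal F_p$, $\Delta(T)$, $a$, $b$.

**3 ⇒ 1.** For a nonzero fractional ideal $N$ of $T$, consider the usual double dual $L^{v_N}=(N:(N:L))$ on $\mathcal F(D)$. It satisfies (R), because
$$(M^{v_N}:L)=\big((N:L):(N:M)\big)\qquad\text{and}\qquad(N:L^{v_N})=(N:L).$$
So $v_N\in\operatorname{FStar}(D)$.

For $I\in\mathcal F_0$ we have $(N:I)=(N:IT)=N$, so $I^{v_N}=(N:N)\supseteq T$. Since $v_N$ preserves $\mathcal F_0$, it follows that $(N:N)=T$ for every such $N$.

The fractional star operations $v_T$ and $L\mapsto LT$ both send every member of $\mathcal F_0$ to $T$. By condition 3 they are equal.

We finish with the classical argument that a completely integrally closed domain whose nonzero ideals are all divisorial is Dedekind; compare [2]. Let $J$ be a nonzero ideal of $T$ and put $N=(T:J)$. Then $(T:JN)=(N:N)=T$, and therefore
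$$JN=(JN)T=(JN)^{v_T}=(T:T)=T.$$
So $J$ is invertible. ∎

For example, Theorem 3 applies to every order $D$ in a number field, with $T$ the maximal order. Whatever the class number, $\operatorname{FStar}(D)$ and $\operatorname{Star}(D)$ are determined by the extension of finite rings $D/\mathfrak c\subseteq T/\mathfrak c$.

## References

[1] J. Elliott, *Nuclei and applications to star, semistar, and semiprime operations*, arXiv:1505.06433.

[2] W. Heinzer, *Integral domains in which each non-zero ideal is divisorial*, Mathematika **15** (1968), 164–170.

[3] J. Neukirch, *Algebraic Number Theory*, Grundlehren der mathematischen Wissenschaften 322, Springer, 1999.

[4] D. Spirito, *Multiplicative closure operations on ring extensions*, J. Pure Appl. Algebra **225** (2021), 106555; arXiv:1910.13869. Numbering follows the arXiv version.

[5] D. Spirito, *Asymptotic for the number of star operations on one-dimensional Noetherian domains*, arXiv:2009.11623.
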